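# The center of a quantized Poisson group via a group-like vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Brochier, extending that of Duflo, identifies the center of the Etingof–Kazhdan quantization of a finite-dimensional Poisson group with the algebra of power series over its Poisson center. We give a short proof. The center is the convolution algebra of a deformed coproduct on a Verma module, and the isomorphism is evaluation at an invariant group-like vector, which exists by complete reducibility. We need no duality in the Drinfeld category, no property of the Kontsevich integral and no comparison of associators. The proof applies to every associator, whereas one step of the original argument requires an even one.

## 1 Introduction

Fix a field $\mathbb K$ of characteristic zero. By a Poisson group we mean a finite-dimensional Lie, affine algebraic or formal group $G$ over $\mathbb K$, with a Poisson structure for which the group law is a Poisson map. Given a Drinfeld associator, the construction of Etingof and Kazhdan [EK] deforms the algebra $\mathcal O(G)$ of smooth, regular or formal functions into a Hopf algebra $\mathcal O_\hbar(G)$, functorially in $G$. We prove the following statement, which is the main theorem of Brochier's paper [Br].

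**Theorem 1.1.** *Let $Z$ be the Poisson center of $\mathcal O(G)$. For every associator, the center of $\mathcal O_\hbar(G)$ is isomorphic to $Z[[\hbar]]$ as a $\mathbb K[[\hbar]]$-algebra.*

Taking for $G$ the dual of a Lie algebra gives Duflo's theorem [Du].

**Corollary 1.2.** *For every finite-dimensional Lie algebra $\mathfrak a$, the algebras $S(\mathfrak a)^{\mathfrak a}$ and $U(\mathfrak a)^{\mathfrak a}$ are isomorphic.*

The only earlier proof of Theorem 1.1 known to us is that of [Br]. It computes the center of a second, non-functorial quantization, and then compares the two by means of a specially normalized duality in the Drinfeld category. That normalization rests on the cabling theorem of Le and Murakami [LM], the existence of even associators, and the existence and uniqueness of twists between associators. It is also unavailable for a general associator (Remark 4.6). The analogous theorem for Kontsevich's star product [Ko, MT] would apply only after a comparison of the two star products, which is left open in [Br].

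We work with the functorial quantization alone, in two steps.

1. The center is the space of module maps from a Verma module $M$ to $\mathcal O(G)$, and its product is convolution for a deformed coproduct on $M$.
2. This coproduct has an invariant group-like vector $v$. Evaluation at $v$ turns convolution into the ordinary product of functions.

The vector $v$ is built order by order. The corrections can be chosen invariant because the whole computation stays in a semisimple submodule of $M$. Beyond the definition of $\mathcal O_\hbar(G)$, we use only the PBW theorem and three textbook facts about Lie algebras, stated in Section 2.2. These facts concern vector spaces, so we do not address the variant for symmetric monoidal categories mentioned in the introduction of [Br].

Several ingredients have precedents. Our description of $\mathcal O_\hbar(G)$ follows [Se, Br], and Lemma 4.2 is a counterpart of [Br, Lemma 4.4]. Order-by-order correction of coalgebra cocycles is Drinfeld's method [D1], also used in [AT], and Lemma 4.4 goes back to Lazard [La]. For reductive doubles, the structure found in Lemma 2.2 appears in Delorme's classification of Lagrangian subalgebras [De]. The filtration used after that lemma is of Weisfeiler type [We], and the accompanying weight count is the one behind the Harish-Chandra homomorphism.

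## 2 Poisson groups

### 2.1 The dressing action

Let $\mathfrak g$ be the Lie bialgebra of $G$, put $\mathfrak h=\mathfrak g^*$, and let $\mathfrak d=\mathfrak g\oplus\mathfrak h$ be the double. It carries a nondegenerate invariant symmetric form $\langle\,,\rangle$, and the subalgebras $\mathfrak g$ and $\mathfrak h$ equal their own orthogonals. In dual bases $x_i$ of $\mathfrak g$ and $x^i$ of $\mathfrak h$, the inverse of the form is the invariant tensor $t=\sum_i (x_i\otimes x^i+x^i\otimes x_i)$. In any two $\mathfrak d$-modules we therefore have

$$t(v\otimes w)=0\quad\text{if $v$ and $w$ are $\mathfrak h$-invariant.}\tag{2.1}$$

The dressing action [ST] is an action of $\mathfrak d$ by derivations on $A=\mathcal O(G)$, in which $\mathfrak g$ acts by invariant vector fields and

$$\{f,g\}=\sum_i (x^if)(x_ig).\tag{2.2}$$

The $x_i$ form a frame of the tangent bundle, so $Z=A^{\mathfrak h}$.

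Write $U=U(\mathfrak d)$, with antipode $S$. Let $M=U/U\mathfrak h$ be the Verma module, with generator $\mathbf 1$. By PBW, $M$ is free of rank one over $U(\mathfrak g)$. The usual coproduct of $U(\mathfrak g)$ becomes the $\mathfrak d$-linear map $\Delta\colon M\to M\otimes M$ with $\Delta\mathbf 1=\mathbf 1\otimes\mathbf 1$. For every $\mathfrak d$-module $V$, evaluation at $\mathbf 1$ gives bijections

$$\operatorname{Hom}_{\mathfrak g}(M,V)\cong V,\qquad \operatorname{Hom}_{\mathfrak d}(M,V)\cong V^{\mathfrak h}.\tag{2.3}$$

### 2.2 A semisimple subcoalgebra

A *chord element* of $U\otimes U$ is an element obtained from some $t^{\otimes n}\in\mathfrak d^{\otimes 2n}$ by distributing the $2n$ factors between the two copies of $U$ and multiplying them there in any order.

**Proposition 2.1.** *There is a Lie subalgebra $\mathfrak g_0\subset\mathfrak g$ such that $N=U(\mathfrak g_0)\mathbf 1$ is a semisimple $\mathfrak h$-submodule of $M$ and every chord element preserves $N\otimes N$.*

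Let $\mathfrak r$ be the solvable radical of $\mathfrak h$, and put $\mathfrak n=[\mathfrak h,\mathfrak r]$ and $\mathfrak p=\mathfrak n^\perp$. Thus $\mathfrak n\subset\mathfrak h\subset\mathfrak p$. We use the following facts [Bo, §§5–6].

- Every derivation of $\mathfrak h$ preserves $\mathfrak r$, and hence $\mathfrak n$. Moreover $\mathfrak n$ kills every finite-dimensional simple $\mathfrak h$-module.
- (Cartan) A Lie algebra of matrices with zero trace form is solvable.
- (Weyl) Every finite-dimensional $\mathfrak h/\mathfrak r$-module is semisimple.

**Lemma 2.2.** *The space $\mathfrak p$ is the normalizer of $\mathfrak r$ in $\mathfrak d$. In particular it is a subalgebra, and $[\mathfrak p,\mathfrak n]\subset\mathfrak n$.*

*Proof.* By invariance of the form, $\mathfrak p=\{x\in\mathfrak d:[x,\mathfrak r]\subset\mathfrak h\}$. So $\mathfrak p$ contains the normalizer, and $[\mathfrak p,\mathfrak r]$ is an ideal of $\mathfrak h$. It suffices to show that this ideal is solvable.

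Put $V_0=\mathfrak d$ and $V_{k+1}=[\mathfrak n,V_k]$. These are $\mathfrak h$-submodules, and they vanish for large $k$. Since $[\mathfrak p,\mathfrak n]\subset\mathfrak h$, the Jacobi identity gives $[\mathfrak p,V_{k+1}]\subset V_k$ by induction. For $n\in\mathfrak n$ and $x\in\mathfrak p$ we thus have maps $\operatorname{ad}_n\colon V_k\to V_{k+1}$ and $\operatorname{ad}_x\colon V_{k+1}\to V_k$, whose two composites have equal traces. Hence

$$\operatorname{tr}_{V_k}\operatorname{ad}_{[n,x]}=\operatorname{tr}_{V_k}(\operatorname{ad}_n\operatorname{ad}_x)-\operatorname{tr}_{V_{k+1}}(\operatorname{ad}_n\operatorname{ad}_x).$$

Summing over $k$ gives $\chi([n,x])=\kappa(n,x)$, where $\kappa$ is the Killing form of $\mathfrak d$ and $\chi(h)=\sum_{k\ge0}\operatorname{tr}_{V_k}\operatorname{ad}_h$ for $h\in\mathfrak h$.

Write $\chi=\langle y,\cdot\rangle$ with $y\in\mathfrak g$. Since $\chi$ vanishes on $[\mathfrak h,\mathfrak h]$, we have $[y,\mathfrak h]\subset\mathfrak h^\perp=\mathfrak h$. So $\operatorname{ad}_y$ restricts to a derivation of $\mathfrak h$ and preserves $\mathfrak n$. Therefore

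$$\kappa(n,x)=\langle y,[n,x]\rangle=\langle [y,n],x\rangle=0 .$$

It follows that $\kappa([\mathfrak p,\mathfrak r],\mathfrak h)=\kappa(\mathfrak p,\mathfrak n)=0$. By Cartan's criterion, $[\mathfrak p,\mathfrak r]$ is solvable.

Finally, $\langle[\mathfrak p,\mathfrak n],\mathfrak p\rangle=\langle\mathfrak n,[\mathfrak p,\mathfrak p]\rangle=0$, so $[\mathfrak p,\mathfrak n]\subset\mathfrak p^\perp=\mathfrak n$. ∎

*Proof of Proposition 2.1.* Take $\mathfrak g_0=\mathfrak p\cap\mathfrak g$. Then $\mathfrak p=\mathfrak g_0\oplus\mathfrak h$, so $N=U(\mathfrak p)\mathbf 1$. The PBW filtration exhausts $N$ by finite-dimensional $\mathfrak h$-submodules. The ideal $\mathfrak r$ of $\mathfrak p$ kills $\mathbf 1$, hence all of $N$. By Weyl's theorem, $N$ is semisimple.

Define a finite decreasing filtration of $\mathfrak d$ by

$$\mathfrak d_1=\mathfrak n,\qquad \mathfrak d_{k+1}=[\mathfrak n,\mathfrak d_k]\quad(k\ge1),\qquad \mathfrak d_k=\mathfrak d_{1-k}^{\perp}\quad(k\le0).$$

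Then $\mathfrak d_0=\mathfrak p$, and $\mathfrak d_k^\perp=\mathfrak d_{1-k}$ for all $k$. Computing $t$ in a basis adapted to the filtration gives

$$t\in\sum_k\mathfrak d_k\otimes\mathfrak d_{-k}.\tag{2.4}$$

We claim that $[\mathfrak d_i,\mathfrak d_j]\subset\mathfrak d_{i+j}$. For $i=1$, this holds by definition if $j\geq1$, by Lemma 2.2 if $j=0$, and by taking orthogonals if $j<0$. The Jacobi identity extends it to all $i\ge1$. If $i,j\le0$, then $l=1-i-j\geq 1$, and the claim follows from

$$\langle[\mathfrak d_i,\mathfrak d_j],\mathfrak d_l\rangle=\langle\mathfrak d_i,[\mathfrak d_j,\mathfrak d_l]\rangle\subset\langle\mathfrak d_i,\mathfrak d_{1-i}\rangle=0.$$

Give a word $a_1\cdots a_m\in U$ with $a_s\in\mathfrak d_{k_s}$ the weight $\sum k_s$. Exchanging adjacent letters changes a word by a shorter word of the same weight. So every word is a sum of words of the same weight with $k_1\le\dots\le k_m$. If that weight is nonnegative, either the last letter lies in $\mathfrak n$ and kills $\mathbf 1$, or all the $k_s$ are zero. Now $N$ is spanned by the images of $\mathbf 1$ under words of weight zero. Hence words of positive weight kill $N$, and words of weight zero preserve it.

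By (2.4), a chord element is a sum of tensor products of two words of opposite weights. Each such term kills or preserves $N\otimes N$. ∎

## 3 The quantization of $G$

This section recalls the definition of $\mathcal O_\hbar(G)$ from [EK, Se, Br].

### 3.1 The Drinfeld category

Fix an associator $\Phi$. The category $\mathcal A$ has $\mathfrak d$-modules as objects and power series in $\hbar$ of $\mathfrak d$-linear maps as morphisms. By [D2], it is a braided monoidal category with constraints

$$\alpha=\Phi(\hbar t_{12},\hbar t_{23})=1+O(\hbar^2),\qquad \beta=e^{\hbar t/2}\circ\text{flip}.$$

Let $B=M^*$, with the product $m_B$ dual to $\Delta$. Tensor products involving $B$ are always completed: one with $k$ factors $B$ means the space of linear maps from $M^{\otimes k}$ to the product of the remaining factors. In particular $V\otimes B=\operatorname{Hom}_{\mathbb K}(M,V)$. The algebra $U$ acts on each factor $B$ by precomposition with $S(u)$. The constraints are given by the same elements of $U^{\otimes n}[[\hbar]]$ as before, so the usual rules of braided categories apply.

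We have $m_A\circ t=0$ by (2.2) and the antisymmetry of the bracket. We also have $t\circ\Delta=0$ by (2.1), so $m_B\circ t=0$. The triple products of $A$ and $B$ therefore kill every $t_{ij}$. Hence $A$ and $B$, with their undeformed products, are commutative algebras in $\mathcal A$.

### 3.2 The fiber functor

As for any algebra in a braided category, the functor $V\mapsto V\otimes B$ is lax monoidal (see [Se, §2] for the dual statement). With associativity constraints suppressed, its structure map is

$$J=(\mathrm{id}_{V\otimes W}\otimes m_B)(\mathrm{id}_V\otimes\beta_{B,W}\otimes\mathrm{id}_B)\colon (V\otimes B)\otimes(W\otimes B)\to (V\otimes W)\otimes B .$$

The opposite choice of crossing would not affect our arguments. Restoring the constraints, we get for linear maps $\varphi\colon M\to V$ and $\psi\colon M\to W$

$$J(\varphi\otimes\psi)=\sum\big(T_1\,\varphi\, S(T_2)\otimes T_3\,\psi\, S(T_4)\big)\circ\Delta .\tag{3.1}$$

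Here $T=\sum T_1\otimes T_2\otimes T_3\otimes T_4=1+\frac\hbar2t_{23}+O(\hbar^2)$ is a power series in the $\hbar t_{ij}$.

The Etingof–Kazhdan fiber functor is

$$F(V)=\operatorname{Hom}_{\mathcal A}(U/U\mathfrak g,\,V\otimes B)=\operatorname{Hom}_{\mathfrak g}(M,V)[[\hbar]],$$

and its monoidal structure is the restriction of $J$. By definition $\mathcal O_\hbar(G)=F(A)$, with product

$$\varphi\star\psi=m_A\circ J(\varphi\otimes\psi).$$

We will not need the coproduct. Identify $F(A)$ with $A[[\hbar]]$ by (2.3). Then (3.1) and (2.2) give

$$f\star g=fg-\tfrac\hbar2\sum_i(x_if)(x^ig)+O(\hbar^2)=fg+\tfrac\hbar2\{f,g\}+O(\hbar^2).\tag{3.2}$$

## 4 The center of $\mathcal O_\hbar(G)$

We prove the following precise form of Theorem 1.1.

**Theorem 4.1.** *The center of $(A[[\hbar]],\star)$ is the subspace $Z[[\hbar]]$. There is an element $u=1+O(\hbar)$ of $U(\mathfrak g)[[\hbar]]$ which maps $Z[[\hbar]]$ bijectively to itself and satisfies*

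$$u(f\star g)=(uf)(ug)\qquad\text{for all } f,g\in Z[[\hbar]].$$

**Lemma 4.2.** *If $z\colon M\to V$ is $\mathfrak d$-linear and $\psi\colon M\to W$ is linear, then $\beta_{V,W}\circ J(z\otimes\psi)=J(\psi\otimes z)$.*

*Proof.* View $z$ as a morphism $\mathbb K\to V\otimes B$ in $\mathcal A$. As functions of $\psi\in W\otimes B$, the two sides are

$$(\mathrm{id}_{W\otimes V}\otimes m_B)(\beta_{V\otimes B,W}\otimes\mathrm{id}_B)(z\otimes\mathrm{id}_{W\otimes B}),$$

$$(\mathrm{id}_{W\otimes V}\otimes m_B)(\mathrm{id}_W\otimes\beta_{B,V\otimes B})(\mathrm{id}_{W\otimes B}\otimes z).$$

This follows from the hexagon axioms, together with $m_B=m_B\beta_{B,B}$ for the second line. By naturality of $\beta$, both equal $(\mathrm{id}_{W\otimes V}\otimes m_B)(\mathrm{id}_W\otimes z\otimes\mathrm{id}_B)$. ∎

The first assertion of Theorem 4.1 follows. Indeed, $m_A\beta=m_A$, so Lemma 4.2 shows that $\operatorname{Hom}_{\mathfrak d}(M,A)[[\hbar]]$ is central in $F(A)$. Under (2.3) this subspace is $Z[[\hbar]]$. Conversely, let $f=\sum\hbar^kf_k$ be central. Then $f_0\in Z$ by (3.2), so $(f-f_0)/\hbar$ is again central. By induction every $f_k$ lies in $Z$.

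To describe the product on the center, consider the morphism

$$\Delta_\Phi=J(\mathrm{id}_M\otimes\mathrm{id}_M)\in\operatorname{Hom}_{\mathfrak d}(M,M\otimes M)[[\hbar]].$$

By (3.1), $\Delta_\Phi\equiv\Delta$ modulo $\hbar$, and

$$J(z\otimes w)=(z\otimes w)\circ\Delta_\Phi\qquad\text{for $\mathfrak d$-linear $z$ and $w$.}\tag{4.1}$$

Let $N$ be as in Proposition 2.1.

**Lemma 4.3.** *The map $\Delta_\Phi$ sends $N$ into $(N\otimes N)[[\hbar]]$, and*

$$\beta\,\Delta_\Phi=\Delta_\Phi,\qquad \alpha\,(\Delta_\Phi\otimes\mathrm{id})\Delta_\Phi=(\mathrm{id}\otimes\Delta_\Phi)\Delta_\Phi .\tag{4.2}$$

*Proof.* By (3.1), $\Delta_\Phi=\gamma\Delta$ with $\gamma=\sum T_1S(T_2)\otimes T_3S(T_4)$. Each coefficient of $\gamma$ is a linear combination of chord elements, and $\Delta(N)\subset N\otimes N$. So the first claim follows from Proposition 2.1.

The first identity is Lemma 4.2 with $z=\psi=\mathrm{id}_M$. For the second, evaluate the associativity axiom for $J$ on $\mathrm{id}_M\otimes\mathrm{id}_M\otimes\mathrm{id}_M$ and use (4.1). The associator of the source acts trivially on this element, because each of its three factors is $\mathfrak d$-invariant. ∎

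**Lemma 4.4.** *Let $c\in N\otimes N$ be symmetric and satisfy*

$$c\otimes\mathbf 1+(\Delta\otimes\mathrm{id})c=\mathbf 1\otimes c+(\mathrm{id}\otimes\Delta)c .\tag{4.3}$$

*Then $c=de$ for some $e\in N$, where $de=e\otimes\mathbf 1+\mathbf 1\otimes e-\Delta e$. If $c$ is $\mathfrak h$-invariant, $e$ can be chosen $\mathfrak h$-invariant.*

*Proof.* Symmetrization identifies the coalgebra $N\cong U(\mathfrak g_0)$ with the polynomial functions on $\mathfrak g_0^*$, where $(\Delta e)(x,y)=e(x+y)$. We may assume that $c$ is homogeneous of degree $k$. If $k=1$, then (4.3) forces $c=0$.

In general, the hypotheses say that the law $(a,x)+(b,y)=(a+b+c(x,y),\,x+y)$ on $\mathbb K\times\mathfrak g_0^*$ is commutative and associative. Doubling is therefore additive. With $q(x)=c(x,x)$, this reads

$$(2^k-2)\,c(x,y)=q(x+y)-q(x)-q(y).$$

For $k\ne1$ we may thus take $e=q/(2-2^k)$.

Finally, $d$ is $\mathfrak h$-equivariant and $N$ is semisimple, so $\ker d$ has an $\mathfrak h$-stable complement. The preimage of an invariant $c$ in this complement is invariant. ∎

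**Proposition 4.5.** *There is a vector $v=\mathbf 1+O(\hbar)$ in $N^{\mathfrak h}[[\hbar]]$ such that $\Delta_\Phi v=v\otimes v$.*

*Proof.* Suppose that $v=\mathbf 1+O(\hbar)$ lies in $N^{\mathfrak h}[[\hbar]]$ and that, for some $n\geq1$,

$$\Delta_\Phi v\equiv v\otimes v+\hbar^nc\pmod{\hbar^{n+1}}.$$

This holds for $v=\mathbf 1$ and $n=1$. The element $c$ is $\mathfrak h$-invariant, and it lies in $N\otimes N$ by Lemma 4.3. Modulo $\hbar^{n+1}$ we have

$$(\Delta_\Phi\otimes\mathrm{id})\Delta_\Phi v\equiv v^{\otimes3}+\hbar^n\big(c\otimes\mathbf 1+(\Delta\otimes\mathrm{id})c\big),$$

$$(\mathrm{id}\otimes\Delta_\Phi)\Delta_\Phi v\equiv v^{\otimes3}+\hbar^n\big(\mathbf 1\otimes c+(\mathrm{id}\otimes\Delta)c\big).$$

By (2.1), $\beta$ fixes $v\otimes v$ and $\alpha$ fixes $v^{\otimes3}$. Modulo $\hbar$ these maps are the flip and the identity. So (4.2) shows that $c$ is symmetric and satisfies (4.3).

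By Lemma 4.4, $c=de$ with $e\in N^{\mathfrak h}$. Then $v'=v+\hbar^ne$ satisfies $\Delta_\Phi v'\equiv v'\otimes v'$ modulo $\hbar^{n+1}$. Iterating, and passing to the $\hbar$-adic limit, gives the required vector. ∎

*End of the proof of Theorem 4.1.* Since $v$ is $\mathfrak h$-invariant, $z\mapsto z(v)$ is a $\mathbb K[[\hbar]]$-linear map from the center $\operatorname{Hom}_{\mathfrak d}(M,A)[[\hbar]]$ to $Z[[\hbar]]$. Modulo $\hbar$ it is the bijection (2.3), so it is bijective. By (4.1) and Proposition 4.5,

$$(z\star w)(v)=m_A(z\otimes w)\Delta_\Phi v=z(v)\,w(v).$$

Write $v=u\mathbf 1$ with $u\in U(\mathfrak g)[[\hbar]]$. Then $z(v)=u\,z(\mathbf 1)$, and the theorem follows. ∎

**Remark 4.6.** The normalized duality of [Br, Proposition 3.4] is obtained using the equality $S^{\otimes3}(\alpha)=\alpha^{-1}$. The map $S^{\otimes3}$ fixes $t_{12}$ and $t_{23}$ and reverses products. What follows from $\Phi$ being group-like is therefore

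$$S^{\otimes3}(\alpha)=\Phi(-\hbar t_{12},-\hbar t_{23})^{-1},$$

and the equality holds only if $\alpha$ is even in $\hbar$. The conclusion of that proposition also forces the equality on finite-dimensional modules, as one sees by transposing the associativity constraint.

For the Knizhnik–Zamolodchikov associator, the coefficient of $\hbar^3$ in $\alpha$ is a nonzero multiple of $[t_{12}+t_{23},[t_{12},t_{23}]]$. This acts nontrivially on $(\mathbb C^2)^{\otimes3}$ when $\mathfrak d=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. So the argument of [Br] needs an evenness assumption, although its main theorem does not. For an extension of the methods of [LM] to non-even associators, including an explicit twist between $\Phi(X,Y)$ and $\Phi(-X,-Y)$, see Pulmann [Pu].

## 5 The Duflo isomorphism

We deduce Corollary 1.2. Take $G=\mathfrak a^*$, so that $\mathfrak h=\mathfrak a$, $A=S(\mathfrak a)$ and $Z=S(\mathfrak a)^{\mathfrak a}$. Grade $A$ as usual, and give $\mathfrak h$, $\mathfrak g$ and $\hbar$ the degrees $0$, $-1$ and $1$. Then $\hbar t$ has degree zero, so $\star$ is homogeneous. The corrections in Proposition 4.5 can be chosen homogeneous too, so that $u$ has degree zero. Both $\star$ and $u$ can therefore be specialized at $\hbar=1$, where $u$ is the identity plus a degree-lowering operator.

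For $a,b\in\mathfrak a$, homogeneity and (3.2) give $a\star b-b\star a=[a,b]+\omega(a,b)$ with $\omega(a,b)\in\mathbb K$. Evaluation at $0$ on $A$ and evaluation at $\mathbf 1$ on $B$ are $\mathfrak h$-invariant functionals, so their tensor products kill every $t_{ij}$. By (3.1), $(f\star g)(0)=f(0)g(0)$, and hence $\omega=0$. We obtain an algebra map $U(\mathfrak a)\to(S(\mathfrak a),\star)$, which is an isomorphism by PBW.

The subspace $Z$ is central in $(S(\mathfrak a),\star)$ by Theorem 4.1. It is the whole center, by induction on the degree, because the top-degree part of a central element is Poisson central. Thus $u$ gives an algebra isomorphism

$$U(\mathfrak a)^{\mathfrak a}\cong(Z,\star)\xrightarrow{\ \sim\ }S(\mathfrak a)^{\mathfrak a}.$$

## References

[AT] A. Alekseev, C. Torossian, The Kashiwara–Vergne conjecture and Drinfeld's associators, *Ann. of Math.* 175 (2012), 415–463.

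[Bo] N. Bourbaki, *Lie groups and Lie algebras*, Chapter I.

[Br] A. Brochier, A Duflo star product for Poisson groups, *SIGMA* 12 (2016), 088, arXiv:1604.08450.

[De] P. Delorme, Classification des triples de Manin pour les algèbres de Lie réductives complexes, *J. Algebra* 246 (2001), 97–174.

[D1] V. Drinfeld, Quasi-Hopf algebras, *Leningrad Math. J.* 1 (1990), 1419–1457.

[D2] V. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, *Leningrad Math. J.* 2 (1991), 829–860.

[Du] M. Duflo, Opérateurs différentiels bi-invariants sur un groupe de Lie, *Ann. Sci. École Norm. Sup.* 10 (1977), 265–288.

[EK] P. Etingof, D. Kazhdan, Quantization of Lie bialgebras, I, *Selecta Math.* 2 (1996), 1–41.

[Ko] M. Kontsevich, Deformation quantization of Poisson manifolds, *Lett. Math. Phys.* 66 (2003), 157–216.

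[La] M. Lazard, Sur les groupes de Lie formels à un paramètre, *Bull. Soc. Math. France* 83 (1955), 251–274.

[LM] T. T. Q. Le, J. Murakami, Parallel version of the universal Vassiliev–Kontsevich invariant, *J. Pure Appl. Algebra* 121 (1997), 271–291.

[MT] D. Manchon, C. Torossian, Cohomologie tangente et cup-produit pour la quantification de Kontsevich, *Ann. Math. Blaise Pascal* 10 (2003), 75–106.

[Pu] J. Pulmann, Pentagon equation in deformation quantization of character varieties, arXiv:2610.35446.

[Se] P. Ševera, Quantization of Lie bialgebras revisited, *Selecta Math.* 22 (2016), 1563–1581, arXiv:1401.6164.

[ST] M. Semenov-Tian-Shansky, Dressing transformations and Poisson group actions, *Publ. Res. Inst. Math. Sci.* 21 (1985), 1237–1260.

[We] B. Weisfeiler, Infinite-dimensional filtered Lie algebras and their connection with graded Lie algebras, *Funct. Anal. Appl.* 2 (1968), 88–89.
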